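\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathscr G}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assum}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Sharp asymptotics for the contact process\\ on scale-free geometric random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the non-extinction probability of the contact process on scale-free geometric random graphs up to a factor $1+o(1)$, as the infection rate tends to zero. For the supercritical \emph{age-dependent random connection model} we do so in every dimension and for all values of the degree and long-range exponents. Previously the order of magnitude was known, and only in the ultrasmall regime. The leading constant is expressed through a decimation procedure on a scale-invariant random graph. For the \emph{soft Boolean model} we compute the constant explicitly in the ultrasmall regime and show that it vanishes below that regime.
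\end{abstract}

\section{Introduction}
The contact process is a basic model for an infection that confers no immunity. Each vertex of a locally finite graph is healthy or infected. An infected vertex becomes healthy at rate $1$ and infects each of its neighbours at rate $\la>0$. We write $\xi_t$ for the set of infected vertices at time $t$, and ask whether this set can stay non-empty forever.

On $\mathbb Z^d$ it cannot if $\la$ is small and $\xi_0$ is finite \cite{Lig}. On scale-free random graphs the critical value can be zero, as shown by Berger et al.\ \cite{BBCS} for preferential attachment networks and by Chatterjee and Durrett \cite{CD} for the configuration model. One then wants to know how the probability $\Gamma(\la)$ of non-extinction from a typical vertex decays as $\la\to0$. Its order was found by Mountford et al.\ \cite{MVY} for Galton--Watson trees and by Linker et al.\ \cite{LMSV} for hyperbolic random graphs.

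Gracar and Grauer \cite{GG} considered geometric graphs with two parameters. The parameter $\gamma\in(0,1)$ gives the degrees the power-law exponent $1+1/\gamma$, and $\delta>1$ governs the long edges. They proved that
\begin{equation}\label{eq:GG}
\Gamma(\la)\asymp\frac{\la^{2/\gamma-1}}{\log(1/\la)^{(1-\gamma)/\gamma}}\qquad\text{if }\gamma>\frac{\delta}{\delta+1},
\end{equation}
which is the regime in which these graphs are ultrasmall \cite{GGM}. Later work concerns extinction times on scale-free percolation \cite{BHSV}, the decay of $\Gamma$ up to logarithmic factors on a bipartite spatial network \cite{FHV}, and a general criterion for a vanishing critical value \cite{JLM}. To our knowledge, neither the leading constant in \eqref{eq:GG} nor the decay for smaller $\gamma$ has been found for the two main examples of \cite{GG}. Both are built on a unit-intensity Poisson process in $\R^d$ whose points carry independent uniform marks in $(0,1)$.

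\paragraph{The soft Boolean model}
A point $x$ with mark $t$ has radius $R_x=t^{-\gamma/d}$. Points $x$ and $y$ are joined if $|x-y|\le X(x,y)(R_x+R_y)$. Here the $X(x,y)$, one for each unordered pair, are independent copies of a positive variable $X$ with $\P(X>r)\asymp r^{-\delta d}$ as $r\to\infty$; see \cite{GGM}.

\paragraph{The age-dependent random connection model}
In this model from \cite{GGLM}, points $x,y$ with marks $t,s$ are joined independently with probability
\[
\varphi\big(\beta^{-1}(t\wedge s)^\gamma(t\vee s)^{1-\gamma}|x-y|^d\big),
\]
where $\beta>0$ and $\varphi:(0,\infty)\to(0,1]$ is non-increasing with $\varphi(r)\asymp r^{-\delta}$ as $r\to\infty$. There is an infinite component for $\beta>\beta_c$ and none for $\beta<\beta_c$. In the latter case $\Gamma$ vanishes identically. The value $\beta_c$ is finite if $d\ge2$, zero if $\gamma>\frac\delta{\delta+1}$, and positive if $\gamma<\frac\delta{\delta+1}$; see \cite{GLM}.

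\medskip
In Section \ref{sec:main} we show that, for the age-dependent model with $\beta>\beta_c$, the ratio of the two sides of \eqref{eq:GG} has a positive and finite limit for \emph{all} $\gamma$, $\delta$ and $d$, and we identify this limit (Theorem \ref{thm:age}). For the soft Boolean model the limit is explicit when $\gamma>\frac\delta{\delta+1}$ and zero when $\gamma<\frac\delta{\delta+1}$ (Theorem \ref{thm:gen}). Thus the range of $\gamma$ in \eqref{eq:GG} cannot be extended below $\frac\delta{\delta+1}$ for the class as a whole, although the restriction is not needed for the age-dependent model. In Section \ref{sec:finite} we find the exponent of the extinction time on an arbitrary finite network of stars (Theorem \ref{thm:finite}), on which the formula for the limit rests.

\subsection{Framework}
Let $\mathcal X$ be a Poisson process of unit intensity on $\R^d\times(0,1)$, $d\ge1$. Fix $\gamma\in(0,1)$ and $\delta>1$, and put
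\[
\mu=\frac{1-\gamma}{\gamma},\qquad b=\delta\mu .
\]
The ultrasmall regime is then $b<1$. A vertex $x$ with mark $t$ has \emph{weight} $w_x=t^{-\gamma}$, so weights have law $m(\mathrm dw)=\gamma^{-1}w^{-2-\mu}\dd w$ on $(1,\infty)$. We write $|x-y|$ for the distance between the locations of two vertices. Integrals over vertices are taken against the intensity of $\mathcal X$. For $0\le\nu\le\mu$ and a fixed $\kappa>0$ let
\[
\bar p_\nu(x,y)=1\wedge\kappa\Big(\frac{(w_x\vee w_y)(w_x\wedge w_y)^\nu}{|x-y|^d}\Big)^\delta .
\]

\begin{assum}\label{ass}
Given $\mathcal X$, the graph $\G$ contains each edge $\{x,y\}$ independently with a translation invariant probability $p(x,y)$, and $\alpha\bar p_0\le p\le\bar p_\mu$ for some $\alpha>0$. The expected degree $\Lambda(w)$ of a vertex of weight $w$ satisfies $\Lambda(w)/w\to c_0\in(0,\infty)$ as $w\to\infty$.
\end{assum}

The bounds on $p$ are those of \cite{GG}. The existence of $c_0$ is added so that one can speak of a leading constant. We say that $\G$ has \emph{type} $\nu$ if $\alpha\bar p_\nu\le p\le\bar p_\nu$. The soft Boolean model has type $0$ and $c_0=V_d\,\E[X^d]$, where $V_d$ is the volume of the unit ball. The age-dependent model has type $\mu$ and $c_0=\beta\gamma^{-1}\int_{\R^d}\varphi(|z|^d)\dd z$. We always add a \emph{root} $o$ at the origin. Its mark is uniform unless we prescribe its weight.

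Throughout,
\[
L=\log(1/\la),\qquad W=\la^{-2}L/c_0,\qquad W_0=\la^{-2}L^{-8},\qquad W_1=LW .
\]
The \emph{strength} of a vertex $v$ is $a_v=w_v/W$. A vertex is \emph{heavy} if $w_v\ge W_0$ and \emph{light} otherwise. All limits are for $\la\to0$, and w.h.p.\ means with probability tending to one. We write $f\lesssim g$ if $f\le L^Cg$ for a constant $C$, and $O(\la^\infty)$ for terms smaller than every power of $\la$. Paths in graphs are self-avoiding. A path $\pi$ has $|\pi|$ edges, and its \emph{interior} $\pi^\circ$ consists of the vertices other than its endpoints.

Integrating $\bar p_\mu$ over locations shows that the weights of the neighbours of a vertex of weight $w$ form a Poisson process of intensity at most $C\chi(w,w')\dd w'/w'$, where
\begin{equation}\label{eq:chi}
\chi(w,w')=w/w'\quad\text{if }w'\le w,\qquad \chi(w,w')=(w/w')^\mu\quad\text{if }w'>w .
\end{equation}
Hence $\Sigma_v=\sum_{u\sim v}(1\wedge w_u/w_v)$ is a Poisson sum with terms at most one and mean $O(1+\log w_v)$, and
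\begin{equation}\label{eq:Sigma}
\E e^{\Sigma_v}\le e^{CL}\qquad\text{if }w_v\le W_1 .
\end{equation}
A light vertex $v$ has degree at most $w_v\Sigma_v$ and at most $\Sigma_v$ heavy neighbours. The weights of its light neighbours sum to at most $W_0\Sigma_v$.

\subsection{The contact process and its graphical representation}
We build the process from independent Poisson processes on the time axis: recovery marks of rate $1$ at each vertex, and arrows of rate $\la$ along each directed edge. An \emph{infection path} moves forward in time, avoids recovery marks and changes vertex only along arrows. The process \emph{restricted to} a set $U$ uses only the infection paths inside $U$. By Harris' inequality, events which decrease in the arrows and increase in the recovery marks are positively correlated. See \cite{Lig} for background.

Fix a graph and a finite set $U$ of vertices. For the restricted process started from full occupancy, let $q_T(U)$ be the probability of extinction by time $T$ and $\tau(U)$ the expected extinction time. Since $1-q_{nT}\le(1-q_T)^n$,
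\begin{equation}\label{eq:q}
q_{nT}(U)\ge\tfrac12\big(1\wedge nq_T(U)\big),\qquad \tau(U)\le T/q_T(U).
\end{equation}
Let $G_U(u,v)\le\tau(U)$ be the expected total time for which $v$ is infected in the restricted process started from $u$. For distinct $x,y\notin U$ put
\[
J_U(x,y)=\la\1\{x\sim y\}+\la^2\sum_{u,v\in U}\1\{x\sim u,\ v\sim y\}\,G_U(u,v).
\]
This is the expected number per unit time of \emph{passages} from $x$ to $y$. A passage is an arrow from $x$ to $y$, or an arrow from $x$ into $U$ and an arrow from $U$ to $y$ which are linked by an infection path in $U$. We extend $J_U$ to sets by summation, and write $J_U(x)=\sum_{y\notin U\cup\{x\}}J_U(x,y)$.

\begin{lemma}\label{lem:tools}
Let $U,C_1,\dots,C_n$ be disjoint finite sets with union $U'$.
\begin{enumerate}[(a)]
\item $q_T(U')\ge\big(1-T\sum_{i\ne j}J_U(C_i,C_j)\big)\prod_iq_T(U\cup C_i)$.
\item Let $g_i=\max_{u,v\in C_i}G_{U'}(u,v)$. For distinct $x,y\notin U'$,
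\[
J_{U'}(x,y)\le J_U(x,y)+\sum_{k\ge1}\ \sum_{i_1,\dots,i_k\ \mathrm{distinct}}J_U(x,C_{i_1})\,g_{i_1}\,J_U(C_{i_1},C_{i_2})\cdots g_{i_k}\,J_U(C_{i_k},y).
\]
\item The process started from $x\notin U$ leaves $U\cup\{x\}$ with probability at most $\tau(U\cup\{x\})J_U(x)$. If $x\in U'\setminus U$, then $G_{U'}(x,x)\le\tau(U\cup\{x\})\big(1+J_U(x)\tau(U')\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An infection path in $U'$ either stays in one of the sets $U\cup C_i$ or contains a passage between two of the $C_i$. So (a) follows from Harris' inequality.

For (b), follow the path until it first enters some $C_i$, skip to its last exit from that $C_i$, and repeat. The pieces occupy disjoint time intervals, so Mecke's equation for the arrows separating them gives the bound.

For (c), count the passages which start at $x$ while $x$ is infected in the process restricted to $U\cup\{x\}$. Their expected number is at most $\tau(U\cup\{x\})J_U(x)$, and each adds at most $\tau(U')$ to $G_{U'}(x,x)$.
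\end{proof}

Applying (b) with the empty set in place of $U$ and with singletons gives
\begin{equation}\label{eq:saw}
J_U(x,y)\le\sum_{\pi:x\to y,\ \pi^\circ\subset U}\la^{|\pi|}\prod_{v\in\pi^\circ}G_U(v,v).
\end{equation}

\section{Non-extinction probability}\label{sec:main}
Let $\Gamma(\la)$ be the probability, averaged over the graph, that the process on $\G$ started from $\{o\}$ never dies out. Two objects enter its asymptotics. The first is the exponent
\begin{equation}\label{eq:ell}
\ell=\ell(\nu)=\begin{cases}\min\big\{2b,\ 3-2(1-b)/\theta\big\}&\text{if }b\le1,\\ \infty&\text{if }b>1,\end{cases}\qquad\text{where }\theta=1+\mu-\delta\nu .
\end{equation}
For $b\le1$ we have $\theta>1-b$, so the second term of the minimum exceeds $1$. Hence $\ell=2b$ if $b\le\frac12$. The same holds if $\nu=0$ and $b\le1$.

The second object is a \emph{decimation} of a finite graph $F$ with root $o$ and strengths $a_v>0$. It acts on disjoint \emph{clusters} $C$, which have strengths $r(C)$ and symmetric \emph{barriers} $h(C,C')$. Initially the clusters are the single vertices and $r(\{v\})=a_v$. The barrier is $1$ between neighbours and $\infty$ otherwise. At each step, the \emph{level} $s$ is the smallest of all current strengths and barriers.
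\begin{itemize}
\item \emph{Removal.} If $s=r(D)$ for a cluster $D$, delete $D$ and replace every $h(C,C')$ by
\[
\min\{h(C,C'),\ h(C,D)+h(D,C')-s\}.
\]
\item \emph{Merger.} Otherwise $s=h(C_1,C_2)$ for two clusters. Replace them by $C=C_1\cup C_2$, with
\[
r(C)=r(C_1)+r(C_2)-s,\qquad h(C,C')=h(C_1,C')\wedge h(C_2,C').
\]
\end{itemize}
Remaining ties are broken by a fixed ordering of the vertices. Levels never decrease, and barriers are always at least $1$. Let $r_F$ be the level at which the cluster of $o$ is removed. We call $F$ \emph{generic} if at that moment all barriers of this cluster exceed $r_F$.

These are the strong disorder rules of Ma, Dasgupta and Hu \cite{MDH} in logarithmic form. Hooyberghs, Igl\'oi and Vanderzande \cite{HIV} derived them perturbatively for the contact process. M\'enard and Singh \cite{MS} used a related merging procedure to prove extinction.

Now let $\G^\infty$ be the age-dependent model with marks in $(0,\infty)$ instead of $(0,1)$, and with a root of weight $1$. The law of the unrooted graph is invariant under multiplying weights by $c$ and locations by $c^{(1+\mu)/d}$. For $a>0$ give each vertex $v$ of $\G^\infty$ the strength $aw_v$, and with $\ell=\ell(\mu)$ set
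\[
R(a)=\sup\{r_F:\ F\subset\G^\infty\text{ finite},\ o\in F\},\qquad A=\operatorname{ess\,inf}\{a>0:R(a)\ge\ell\}.
\]
The essential infimum refers to Lebesgue measure. We have $R(a)\ge a$, with equality if $a<1$. Hence the random variable $A$ satisfies $1\wedge\ell\le A\le\ell$.

\begin{theorem}\label{thm:age}
Let $\G$ be the age-dependent random connection model with any $d\ge1$, $\gamma\in(0,1)$, $\delta>1$ and $\beta>\beta_c$. Then $A<\infty$ almost surely, and
\begin{equation}\label{eq:limit}
\lim_{\la\to0}\ \frac{\log(1/\la)^{(1-\gamma)/\gamma}}{\la^{2/\gamma-1}}\,\Gamma(\la)=\frac{c_0^{1/\gamma}}{1-\gamma}\,\E\big[A^{-(1-\gamma)/\gamma}\big]\in(0,\infty).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:gen}
Let $\G$ satisfy Assumption \ref{ass}. The limit on the left of \eqref{eq:limit} exists and equals $\frac{c_0^{1/\gamma}}{1-\gamma}\,\ell^{-(1-\gamma)/\gamma}$ in each of the following cases.
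\begin{enumerate}[(a)]
\item $\G$ has type $\nu<\mu$ and $\gamma\ne\frac\delta{\delta+1}$, with $\ell=\ell(\nu)$. In particular, the limit is zero if $\gamma<\frac{\delta}{\delta+1}$.
\item $\gamma\ge\frac{2\delta}{2\delta+1}$, with $\ell=2\delta(1-\gamma)/\gamma$.
\end{enumerate}
\end{theorem}

For the soft Boolean model in the ultrasmall regime this gives $\ell=2\delta(1-\gamma)/\gamma$.

The strategy behind these results is the delayed spreading of \cite{MVY,GG}: the root infects a neighbour whose star holds the infection until it reaches a larger star. A star of strength $a$ holds it for time $\la^{-a}$, and $\la^\ell$ is the rate at which a much larger star is reached. The term $2b$ in \eqref{eq:ell} comes from common neighbours of the two centres. The other term comes from a neighbour of the larger centre which lies inside the smaller star and shares a fixed fraction of its own neighbours with it. In the age-dependent model this second route is the faster one exactly when $b<1$ and $(\delta-1)(1-b)(2b-1)>1$, which requires $\delta>9$.

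For $\nu<\mu$ a star acts alone and needs strength $a>\ell$. In the age-dependent model, stars of comparable size are adjacent with probability bounded away from zero and sustain each other. Together they hold the infection for time $\la^{-R(a)}$, so that $A$ takes the place of $\ell$.

\begin{remark}
Three questions are not settled here. We do not treat $\beta=\beta_c$, although our upper bound holds for every $\beta$. Theorem \ref{thm:gen}(a) omits the line $\gamma=\frac\delta{\delta+1}$. Below that line, it does not identify the true order of $\Gamma$ for types $\nu<\mu$.
\end{remark}

Let $\rho(v)$ be the probability, given the graph, that the process started from $\{v\}$ survives. Write $\vartheta_\la(a)=\E\rho(o)$ for a root of strength $a$. Both theorems follow from two propositions about $\vartheta_\la$.

\begin{prop}\label{prop:low}
Let Assumption \ref{ass} hold.
\begin{enumerate}[(a)]
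\item If $b<1$ and $p\ge\alpha\bar p_\nu$, then $\vartheta_\la(a)\to1$ for all $a>\ell(\nu)$.
\item In the age-dependent model with $\beta>\beta_c$, we have $A<\infty$ almost surely, and $\liminf\vartheta_\la(a)\ge\P(A<a)$ for almost every $a$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:up}
Let Assumption \ref{ass} hold.
\begin{enumerate}[(a)]
\item If $p\le\bar p_\nu$ with $\nu<\mu$, then $\vartheta_\la(a)\to0$ for all $a<\ell(\nu)$. If $b\le1$, then in any case $\vartheta_\la(a)\to0$ for all $a<1\wedge\ell(\mu)$.
\item In the age-dependent model, $\limsup\vartheta_\la(a)\le\P(A\le a)$ for almost every $a$.
\item There is $\eps>0$ such that $\vartheta_\la(a)\le\la^\eps$ for all $a\in[W_0/W,\eps]$ and all small $\la$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:age} and \ref{thm:gen}]
In each case the propositions give $\vartheta_\la(a)\to\P(A<a)$ for almost every $a$, where we put $A=\ell$ for Theorem \ref{thm:gen}.

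Condition on the first transition from $\{v\}$. The survival probability from $\{u,v\}$ lies between $\rho(u)$ and $\rho(u)+\rho(v)$, so
\begin{equation}\label{eq:first}
\frac{\la}{1+\la\deg v}\sum_{u\sim v}\rho(u)\le\rho(v)\le\la\sum_{u\sim v}\rho(u).
\end{equation}
By Mecke's equation and translation invariance, $\E\sum_{u\sim o}f(o,u)=\E\sum_{u\sim o}f(u,o)$ for translation covariant $f\ge0$. Therefore
\begin{equation}\label{eq:mt}
\la\,\E\Big[\rho(o)\sum_{u\sim o}\frac1{1+\la\deg u}\Big]\le\Gamma(\la)\le\la\,\E[\rho(o)\deg o].
\end{equation}

We first show that light roots are negligible on the right. Put $Y=\E[w_o\rho(o);\,o\text{ light}]$. The same argument, together with \eqref{eq:chi} and \eqref{eq:Sigma}, gives
\[
Y\le\la\,\E\Big[\rho(o)\sum_{u\sim o,\ u\text{ light}}w_u\Big]\le\la L^2W_0\,\Gamma(\la)+C\la LW_0^{-\mu}+O(\la^\infty),
\]
where the middle term accounts for heavy roots. So light roots contribute at most $\la L^2Y+O(\la^\infty)\le L^{-4}\Gamma(\la)+o(\la W^{-\mu})$ to the right side of \eqref{eq:mt}.

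For heavy roots we may replace $\deg o$ by $\Lambda(w_o)$, with an error of at most $\la\int_{W_0}^\infty\sqrt{\Lambda}\dd m=o(\la W^{-\mu})$. Hence
\[
\Gamma(\la)\le(1+o(1))\,\la W^{-\mu}\,\frac{c_0}{\gamma}\int_{W_0/W}^\infty\vartheta_\la(a)\,a^{-1-\mu}\dd a+o(\la W^{-\mu}).
\]
By Proposition \ref{prop:up}(c) and dominated convergence, the integral tends to $\E[A^{-\mu}]/\mu$.

For a root of fixed strength, \eqref{eq:chi} gives $\E\sum_{u\sim o}(1\wedge\la\deg u)=O(\la LW)=o(W)$. So Fatou's lemma on the left side of \eqref{eq:mt} gives the matching lower bound. Finally, $\gamma\mu=1-\gamma$ and $c_0\la W^{-\mu}=c_0^{1/\gamma}\la^{2/\gamma-1}L^{-\mu}$.
\end{proof}

For the age-dependent model we realise all values of $\la$ on one space. Fix $a$, keep the vertices of $\G^\infty$ with weight above $1/(aW)$, and apply the scaling with $c=aW$. The result has the law of $\G$ with a root of strength $a$, and a vertex $v$ of $\G^\infty$ has strength $aw_v$ in it. Every finite subgraph of $\G^\infty$ is a subgraph of $\G$ for small $\la$.

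We call $a$ \emph{generic} if all finite rooted $F\subset\G^\infty$ are generic. By Corollary \ref{cor:R} and Fubini's theorem, almost every $a$ is almost surely generic.

\subsection{Lower bound}
Put $\eps_*=L^{-1/4}$ and $T_0=\lceil L^3\rceil$. A star with $D$ leaves is \emph{lit} if at least $n_*=\lceil(1-\eps_*)\la D\rceil$ of its leaves are infected. The following lemma is a variant of the sharp estimate of Huang and Durrett \cite{HD}.

\begin{lemma}\label{lem:star}
Consider the process on a star with $\la^2D/L\to a\in(0,\infty)$, and let $\eta>0$.
\begin{enumerate}[(a)]
\item If the centre is infected at time $0$, then w.h.p.\ the star is lit at one of the times $1,\dots,T_0$. Moreover, uniformly in $t\le\la^{-a+\eta}$, the centre is w.h.p.\ infected at time $t$.
\item If the star is lit at time $0$, then w.h.p.\ the centre is infected before time $1$. The probability that the star is lit at none of the times $1,\dots,T_0$ is at most $\la^{a-o(1)}$.
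\end{enumerate}
\end{lemma}
\begin{proof}
Let $i$ indicate that the centre is infected, and let $n$ be the number of infected leaves. With $\la'=(1-\eps_*)\la$ put $\Phi=\eps_*^{\,i}(1+\la')^{-(n\wedge n_*)}$. For $n<n_*$ the drift of $\Phi$, divided by $\Phi$, equals $n\la'-\la n(1-\eps_*)=0$ if $i=0$. If $i=1$ it is at most
\[
\la'\Big(n-\frac{\la(D-n)}{1+\la'}\Big)+\frac1{\eps_*}\le-\la'\la D(\eps_*-2\la)+\frac1{\eps_*}<0 .
\]
For $n\ge n_*$ the drift is at most $(n_*\la'+1)(1+\la')^{-n_*}=\la^{a-o(1)}$. Hence $\E\Phi_t\le\Phi_0+t\la^{a-o(1)}$. Since $\Phi=1$ in the empty state, extinction by time $T_0$ has probability $o(1)$ in (a) and at most $\la^{a-o(1)}$ in (b).

From any state, with probability at least $c\eps_*$ the star is empty or lit at some integer time up to $4L$. Indeed, w.h.p.\ all leaves have a recovery mark before time $3L$, so the process dies unless the centre is infected by then. An infected centre stays infected for time $\log(4/\eps_*)+1$ with probability $c\eps_*$. At the last integer time of that period each leaf is independently infected with probability at least $\frac\la{1+\la}(1-\eps_*/4)$, so the star is lit w.h.p. Thus the probability of being neither empty nor lit at all of the times $1,\dots,T_0$ is $O(\la^\infty)$. This proves the claims involving $T_0$. The first claim of (b) holds since $\la n_*\to\infty$.

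Finally let $u=(\log L)^{-1/2}$ and $u\le t\le\la^{-a+\eta}$; for $t<u$ there is nothing to prove. In (a) we have $\Phi_{t-u}\le\sqrt{\eps_*}$ w.h.p. So at time $t-u$ the centre is infected or $\la n\ge c\log L$. In both cases the centre is w.h.p.\ infected during $[t-u,t]$ and has no recovery mark in this interval.
\end{proof}

A \emph{chain of stars from $y_0$} is a sequence of disjoint finite vertex sets $S_0,S_1,\dots$ with two properties. Each $S_i$ contains a vertex $y_i$ and at least $8\la^{-2}L$ of its neighbours, and $y_i$ is joined to $y_{i+1}$ by a path of at most five edges in $S_i\cup S_{i+1}$.

\begin{lemma}\label{lem:chain}
If there is a chain of stars from $y_0$, then $\rho(y_0)\ge1-o(1)$, uniformly in the graph.
\end{lemma}
\begin{proof}
Let $T=\la^{-6}$ and start the process restricted to $S_i\cup S_{i+1}$ from $y_i$. By Lemma \ref{lem:star} with $a=8$, w.h.p.\ the star of $y_i$ is lit at least once in every $T_0$ units of time up to $T$. Each time, $y_{i+1}$ is infected within six time units with probability at least $c\la^5$. So w.h.p.\ $y_{i+1}$ is infected before $T$, and by Lemma \ref{lem:star}(a) both centres are infected at time $T$.

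These events, for all $i$ and all time blocks of length $T$, form a $1$-dependent oriented percolation of density $1-o(1)$. Such a model percolates from the origin with probability $1-o(1)$; see \cite[Theorem 4.1]{Dur}.
\end{proof}

For $b\le1$ we link the stars by connectors, as in \cite{JM,GG}.

\begin{lemma}\label{lem:ultra}
Let $p\ge\alpha\bar p_\nu$, where either $b<1$, or $b=1$ and $\nu=\mu$. Let the root have fixed strength and let $\eta>0$. Then w.h.p.\ there is a chain of stars from a vertex $y_0$ which the process started from $o$ infects by time $3$ with probability at least $\la^{\ell(\nu)+\eta}$.
\end{lemma}
\begin{proof}
For a large constant $K$ let $w_j=2^jKW$ and $\varrho_j^d=w_j^{1+\mu}(\log\log w_j)^2$, $j\ge0$. Take balls of radius $c\varrho_j$ centred at $(\varrho_j,0,\dots,0)$, with $c$ so small that they stay disjoint when their radii are doubled. In the $j$-th ball choose a vertex $y_j$ with weight in $[w_j,2w_j]$. One exists except with probability $\exp(-c(\log\log w_j)^2)$. Let $S_j$ consist of $y_j$ and the vertices of weight below $w_j$ within distance $w_j^{(1+\mu)/d}$ of it. These sets are disjoint for small $\la$.

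A vertex of weight $v<w_j$ within distance $(w_jv^\nu)^{1/d}$ of $y_j$ is adjacent to $y_j$ with probability at least $c$. It is adjacent to $y_{j+1}$ with probability at least $c(w_jv^\nu/\varrho_j^d)^\delta$. So the number of neighbours of $y_j$ in $S_j$ is Poisson with mean at least $cw_j$. The number of those also adjacent to $y_{j+1}$ is Poisson with mean at least
\[
c\,w_j^{1-b}(\log\log w_j)^{-2\delta}\int_1^{w_j}v^{(\delta+1)\nu-\mu-2}\dd v\ \ge\ (\log w_j)^{1/2}.
\]
The failure probabilities sum to $o(1)$, so the chain exists w.h.p.

The same computation shows that $o$ and $y_0$ w.h.p.\ have at least $1\vee W^{1-b-o(1)}$ common neighbours. If $o$ stays infected during $[0,1]$, each of them independently passes the infection to $y_0$ by time $2$ with probability at least $c\la^2$. This gives the probability $\la^{2b+o(1)}$, and settles the case $b=1$.

For $b<1$ and small $\zeta>0$ put $w=W^{(1-b-\zeta)/\theta}\le W$. Consider the neighbours $u$ of $y_0$ with $|u|^d\le W$ and weight in $[w,2w]$. Their number is Poisson with mean at least
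\[
cWw^{-1-\mu}(Ww^\nu/\varrho_0^d)^\delta=W^{\zeta-o(1)}.
\]
Choose one. A vertex of weight at most $2$ within distance $w^{1/d}$ of $u$ is adjacent to both $u$ and $o$ with probability at least $c$. So w.h.p.\ $u$ and $o$ have at least $cw$ common neighbours. The infection then reaches $y_0$ through $u$ by time $3$ with probability at least $c\la^3w$. As $\zeta$ is arbitrary, this gives the second term in \eqref{eq:ell}.
\end{proof}

For $b>1$ we use instead that the large stars of the age-dependent model percolate.

\begin{lemma}\label{lem:perc}
Consider the age-dependent model with $\beta>\beta_c$.
\begin{enumerate}[(a)]
\item Almost surely $\G^\infty$ is connected, and $o$ is the start of an infinite path whose weights are bounded away from zero.
\item For a root of fixed strength, the graph distance in $\G$ from $o$ to the start of a chain of stars is tight as $\la\to0$.
\end{enumerate}
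\end{lemma}
\begin{proof}
(a) By scaling, for every $s>0$ the Poisson vertices of $\G^\infty$ with weight above $s$ induce a graph with an infinite component. This component is unique. Indeed, an irreducible stationary marked random connection model with finite mean degree has at most one infinite component \cite[Theorem 12.1]{CL}, and irreducibility holds because $p>0$. So these components are nested.

Add a vertex of given weight $w$ at a given location. By scaling, it is adjacent to the component for $s$ with the same probability as a vertex of weight $w/s$ is adjacent to the infinite component of $\G$. The number of vertices of the latter component within distance $(w/s)^{1/d}$ tends to infinity as $s\to0$, and each is a neighbour with probability at least $c$. So this probability tends to one, and (a) follows by Mecke's equation.

(b) Since $\beta>\beta_c$, there is $\eps>0$ such that the model with vertex intensity $1-\eps$ percolates. For a large constant $K$, call the Poisson vertices of weight at least $KW$ \emph{hubs}, and tile space by cubes of volume $KW$. The expected number $\bar m$ of hubs in a cube tends to zero.

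Call a cube containing hubs \emph{good} if its heaviest hub has at least $8\la^{-2}L$ neighbours of weight at most $2$ in the cube, and every other hub in the cube is adjacent to one of these. Given the hubs, a cube with $n\ge1$ of them is good with probability at least $(1-o(1))^n\ge(1-\eps)^ne^{\eps\bar m}$.

The right side is the density of the Poisson law of intensity $1-\eps$ in the cube with respect to that of intensity $1$. Keep all hubs of a good cube with probability equal to this density divided by the conditional probability of being good. Discard all other hubs. Then the kept hubs form a Poisson process of intensity $1-\eps$, and the selection has not looked at the edges between hubs.

In the coordinates of $\G^\infty$, the graph of kept hubs has a law not depending on $\la$, and it percolates. So with probability close to one, an infinite path of kept hubs starts in a fixed compact set. By (a), the distance from $o$ to its start is tight. Let $Q_0$ be the first cube of this path, and $Q_{i+1}$ the cube it enters after its last visit to $Q_i$. The heaviest hubs of the $Q_i$ are the centres of a chain of stars.
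\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
We start with (b). For large $a$, all strengths on the path from Lemma \ref{lem:perc}(a) exceed $2$. Its first $n$ vertices then merge at level $1$ and give $r_F\ge n$. Hence $R(a)=\infty$ for large $a$, and $A<\infty$.

Let $a>A$ be generic. By Corollary \ref{cor:R}, $R(a)>\ell$ if $b\le1$, and $R(a)=\infty$ if $b>1$. Fix a finite $F\ni o$. As leaves of $v\in F$ take its neighbours in $\G$ within distance $W^{(1+\mu/2)/d}$. For small $\la$ these sets are disjoint from each other and from $F$, since distances in $F$ are of order $W^{(1+\mu)/d}$. By dominated convergence, the expected number of the other neighbours of $v$ is $o(W)$. So $v$ has $(a_v+o(1))\la^{-2}L$ leaves w.h.p.

By Proposition \ref{prop:declow}, for every $s<r_F$ the star of $o$ is w.h.p.\ lit at $\la^{-s}$ or more integer times. If $b\le1$, choose $F$ and $s$ with $\ell<s<r_F$. By Lemmas \ref{lem:star}(b) and \ref{lem:ultra}, each of these times offers a chance of at least $c\la^{\ell+\eta}$ to infect $y_0$ within bounded time. For small $\eta$ it follows that $y_0$ is infected w.h.p., and Lemma \ref{lem:chain} gives survival.

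If $b>1$, Lemma \ref{lem:perc}(b) provides $k$ such that, with probability arbitrarily close to one, a chain starts within graph distance $k$ of $o$. Each chance is then at least $c\la^k$, and we choose $k<s<r_F$. This proves (b).

Part (a) is the same argument with $F=\{o\}$, for which $r_F=a$.
\end{proof}

\subsection{Upper bound}
We begin with the lifetime of a star whose leaves lie in a medium where the infection dies quickly.

\begin{lemma}\label{lem:starup}
Let $M$ be a vertex set with $|M|\le e^{L^{7/4}}$ and adjacency matrix $\mathcal A$. Suppose that some $\omega:M\to[1,1/\la]$ satisfies $\la\mathcal A\omega\le L^{-2}\omega$. Then $q_{L^2}(M)=1-o(1)$ and $G_M(v,v)\le2$ for all $v\in M$. If $x\notin M$ has $D$ neighbours in $M$, then
\[
q_{3L^2}(M\cup\{x\})\ge\frac1{4L}\exp\big(-(1+o(1))\la^2D\big).
\]
\end{lemma}
\begin{proof}
By comparison with a branching random walk, an infection path in $M$ from $(u,0)$ to $(v,t)$ exists with probability at most $e^{t(\la\mathcal A-1)}(u,v)$. The assumption on $\omega$ gives the first two claims. It also shows that the symmetric matrix $\la\mathcal A$ has norm at most $L^{-2}$.

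Let $N$ be the set of neighbours of $x$ in $M$, and let $I=[0,1/L]$. For $u\in N$, let $p_u$ be the probability that an infection path leaves $x$ for $u$, stays in $M$ and returns to $x$, during a time interval which meets $I$. Then
\[
p_u\le\la^2\int_0^\infty(t+1/L)\big(e^{t(\la\mathcal A-1)}\1_N\big)(u)\dd t .
\]
So $p_u\le C\la^2\omega(u)=o(1)$ and $\sum_up_u\le(1+o(1))\la^2D$.

Suppose that none of these excursions occurs and that $x$ has a recovery mark in $I$. Suppose also that no infection path in $M$ lasts through the $L^2$ time units before $I$, or through those after $I$. Then no infection path in $M\cup\{x\}$ spans $[-L^2,L^2+1/L]$. Harris' inequality gives the bound.
\end{proof}

Let $\mathcal B$ be the ball of radius $e^{L^{3/2}}$ around the origin. From now on $M$ is the set of light vertices in $\mathcal B$. Let $\mathcal E$ be the event that
\begin{itemize}
\item $|M|\le e^{L^{7/4}}$ and $\Sigma_v\le L^2$ for all $v\in M$, and
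\item $\deg v\le(1+1/L)\Lambda(w_v)$ for all $v$ in $\mathcal B$ with $W_0\le w_v\le W_1$.
\end{itemize}
By \eqref{eq:Sigma} and Chernoff's bound, $\P(\mathcal E^c)=O(\la^\infty)$. On $\mathcal E$ the function $\omega(v)=1+\la L^4w_v$ satisfies
\begin{equation}\label{eq:omega}
\la\mathcal A\omega(v)\le\la L^2w_v+\la^2L^6W_0=L^{-2}\omega(v).
\end{equation}
So Lemma \ref{lem:starup} applies. For heavy $x$ in $\mathcal B$ of bounded strength it gives, uniformly in $x$,
\begin{equation}\label{eq:life}
q_{3L^2}(M\cup\{x\})\ge\la^{a_x+o(1)},\qquad\tau(M\cup\{x\})\le\la^{-a_x-o(1)} .
\end{equation}

Let $Z(x)$ be the sum of $(2\la)^{|\pi|}$ over all paths with at least two edges and light interior from $x$ to a heavy vertex. We need three estimates on paths, which we prove at the end of this section. Put $\sigma=\mu\wedge\frac12$.

\begin{lemma}\label{lem:paths}
Let $w_o\le W_1$, and consider paths from $o$ whose interior weights are at most $W_1$. Uniformly in $n\ge1$, the expected number of those with $n$ edges is at most $\la^{(\sigma-1-o(1))n-2}$. The expected number of those with $n$ edges and a heavy endpoint is at most $\la^{(\sigma-1-o(1))n}$. The expected sum of $(2\la)^{|\pi|}$ over those which reach distance $\frac12e^{L^{3/2}}$ is $O(\la^\infty)$.
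\end{lemma}

\begin{lemma}\label{lem:fine}
Let $b>1$ and $k\ge1$.
\begin{enumerate}[(a)]
\item Let $p\le\bar p_\nu$ with $1/\delta<\nu\le\mu$. Given vertices $x,y$, the probability that they are joined by a path with at most $k$ edges and interior weights below $w_x\wedge w_y$ is at most $C_k\bar p_\nu(x,y)$.
\item Almost surely, the following holds for every vertex $x$ of $\G^\infty$ and every $s\in(0,w_x)$. Only finitely many paths with at most $k$ edges and interior weights at most $s$ lead from $x$ to a vertex of weight above $s$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:Z}
Let $b\le1$ and $p\le\bar p_\nu$. For every $\eta>0$ there is $c>0$ such that $\P(Z(o)>\la^{\ell(\nu)-\eta})\le\la^c$ for small $\la$, uniformly in $w_o\in[W_0,W_1]$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:up}(a) and (c)]
By \eqref{eq:saw} and Lemma \ref{lem:paths}, on $\mathcal E$,
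\begin{equation}\label{eq:JM}
J_M(o)\le\la\,\#\{\text{heavy neighbours of }o\}+Z(o)+Y',\qquad\text{where }\E Y'=O(\la^\infty).
\end{equation}
By Lemma \ref{lem:tools}(c) and \eqref{eq:life}, $\rho(o)\le\la^{-a-o(1)}J_M(o)$ on $\mathcal E$. The right side of \eqref{eq:JM} has expectation at most $\la^{\sigma-o(1)}$, which proves (c).

The expected number of heavy neighbours of $o$ is $\lesssim W^{\nu-\mu}$. For $b\le1$, part (a) therefore follows from Lemma \ref{lem:Z}.

For $b>1$ and $\nu<\mu$, increase $\nu$ so that $1/\delta<\nu<\mu$. By Lemma \ref{lem:fine}(a), the expected number of heavy vertices joined to $o$ by a path with at most $k$ edges and light interior is again $\lesssim W^{\nu-\mu}$. By Lemma \ref{lem:paths}, longer paths contribute at most $\la^{\sigma k/2}$ to $Z(o)$ w.h.p. Since $k$ is arbitrary, (a) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:up}(b)]
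Since $A\le\ell$, we may assume $a<\ell$. Fix $K\in(a,\ell)$. By Corollary \ref{cor:R} it suffices to show that $\rho(o)\to0$ in probability on the event that $a$ is generic and $R(a)<K$.

Choose $\eps\in(0,a)$ with $10\eps<\sigma\wedge(\ell-K)$. Call a vertex \emph{strong} if its strength exceeds $\eps$, and \emph{weak} otherwise. Let $H$ be the set of vertices with $W_0\le w_v\le W_1$ and $|v|^d\le W^{1+\mu}e^{\sqrt L}$. Then $\E|H|=\la^{-o(1)}$, and each fixed vertex of $\G^\infty$ lies in $H$ for small $\la$. Let $M'$ consist of $M$ and the weak vertices of $H$.

\emph{Step 1: the environment.} Let $k=1$ if $b\le1$, and let $k$ be a large constant if $b>1$. The following statements hold w.h.p.
\begin{enumerate}[(i)]
\item $\mathcal E$ occurs, $|H|\le1/\la$, and $j:=\sum_{x\in H}J_M(x)\le\la^{\sigma-\eps}$.
\item If $b\le1$, edges to heavy vertices contribute at most $\la^{1-\eps}$ to $j$, and all other terms at most $\la^{\ell-\eps}$.
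\item If $b>1$, the sum of $\la^{(1-2\eps)|\pi|}$ over all paths from $H$ with weak interior and more than $k$ edges is at most $\la^{K+\eps}$.
\item A fixed strong vertex $x$ of $\G^\infty$ has $(a_x+o(1))\la^{-2}L$ neighbours in $M$. No path from $x$ with weak interior and at most $k$ edges ends in a weak vertex outside $M'$.
\end{enumerate}
Statements (i)--(iii) follow from \eqref{eq:JM} and Lemmas \ref{lem:paths} and \ref{lem:Z}, applied to each $x\in H$ through Mecke's equation. Paths ending in the root are accounted for by reversing them.

The degree estimate in (iv) is Poisson concentration, and light endpoints outside $\mathcal B$ are excluded by Lemma \ref{lem:paths}. For heavy endpoints, consider pairs $u,v$ with weights in $[W_0,W_1]$ which are joined by a path with at most $k$ edges and light interior. Let $\Theta\ge1$ and $\Theta'\ge2^d\Theta$. The expected number of such pairs with $|u|^d\le\Theta W^{1+\mu}$ and $|v|^d\ge\Theta'W^{1+\mu}$ is $\lesssim\Theta\,\Theta'^{\,1-\delta}$. This is immediate for $k=1$ and follows from Lemma \ref{lem:fine}(a) otherwise. Apply it $k$ times, with successively larger powers of $L$. It shows that all heavy vertices on the paths in (iv) satisfy $|v|^d\lesssim W^{1+\mu}$, and so the weak ones lie in $M'$.

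It suffices to consider a sequence $\la\to0$. Passing to a subsequence, we may assume that (i)--(iv) hold almost surely for all small $\la$, for every strong $x$. In Steps 2 and 3 we fix such a realisation.

\emph{Step 2: absorbing the weak vertices.} Let $T=\la^{-u}$ with $\eps<u<2\eps$. By \eqref{eq:life}, each weak $v\in H$ satisfies $1-q_T(M\cup\{v\})\le\exp(-\la^{-c})$. Since $Tj\to0$, Lemma \ref{lem:tools}(a) gives $q_T(M')\ge\frac12$. Together with \eqref{eq:q} it also gives
\begin{equation}\label{eq:qM}
q_T(M'\cup\{x\})\ge\tfrac12q_T(M\cup\{x\})\ge\la^{a_x-u+o(1)}\qquad\text{for fixed }x\text{ with }a_x>u .
\end{equation}
Hence $\tau(M')\le\la^{-2\eps}$. By Lemma \ref{lem:tools}(c), $G_{M'}(v,v)\le\la^{-a_v-o(1)}$ for weak $v\in H$.

For strong $x$, let $\mathcal P(x)$ be the set of paths in $\G^\infty$ from $x$ to another strong vertex, with weak interior and at most $k$ edges. This set is finite, by \eqref{eq:chi} if $k=1$ and by Lemma \ref{lem:fine}(b) otherwise. Put $c(\pi)=|\pi|-\sum_{v\in\pi^\circ}a_v$. We claim that for all $y\notin M'\cup\{x\}$,
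\begin{equation}\label{eq:JM'}
J_{M'}(x,y)\le\sum_{\pi\in\mathcal P(x)\text{ ending in }y}\la^{c(\pi)-o(1)}+e(x,y),\qquad\text{where }\sum_ye(x,y)\le\la^{K+\eps}.
\end{equation}
For $b>1$ this follows from \eqref{eq:saw}, (iii) and (iv). For $b\le1$ apply Lemma \ref{lem:tools}(b) to $M$ and the single weak vertices of $H$. By (ii), (iv) and $\ell\le2$, the terms other than edges to strong vertices sum to at most
\[
\la^{\ell-\eps}+\sum_{i\ge1}j^{\,i+1}\la^{-2\eps i}\le C\la^{\ell-4\eps}.
\]

\emph{Step 3: decimation.} Let $B_0=\{o\}$, and obtain $B_{n+1}$ from $B_n$ by adding the endpoints of all paths in $\mathcal P(x)$, $x\in B_n$. Let $F$ be the finite graph formed by $B_n$ and those of these paths which end in $B_n$. It is generic and $r_F<K$.

The decimation of $F$ begins by removing the weak vertices. After that, the barrier between $x,y\in B_n$ is the minimum of $c(\pi)$ over the paths in $F$ from $x$ to $y$ with weak interior. By \eqref{eq:qM} with $u$ close to $\eps$ and by \eqref{eq:JM'}, Proposition \ref{prop:decup} applies with $U=M'$. So the process from $o$ restricted to $M'\cup B_n$ w.h.p.\ dies by time $\la^{-K}$.

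This has two consequences. First, by \eqref{eq:JM'}, the first vertex infected outside $M'\cup B_n$, if there is one, w.h.p.\ lies in $B_{n+1}$. Second, w.h.p.\ no vertex of strength above $K$ is infected before the process leaves $M'\cup B_n$. Otherwise, by (iv) and Lemma \ref{lem:star}, its star would keep the restricted process alive beyond time $\la^{-K}$.

Let $N$ be the number of strong vertices other than $o$ which are infected before any vertex of strength above $K$. A surviving process leaves each of the finite sets $M'\cup B_0,\dots,M'\cup B_n$. Therefore, for every $n$,
\begin{equation}\label{eq:N}
\rho(o)\le\P(N\ge n\mid\G)+o(1).
\end{equation}

\emph{Step 4: $N$ has bounded mean.} We now average over the graph. Let $\phi(y)$ be the probability that an added vertex $y$ receives an arrow from an infected vertex before the original process infects a vertex of strength above $K$. At most one vertex is the first of strength above $K$ to be infected. So Mecke's equation gives
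\[
\E N=\int_{\eps<a_y\le K}\phi(y)\dd y,\qquad\int_{a_y>K}\phi(y)\dd y\le1 .
\]
Since $\varphi$ is non-increasing, $\phi(y)$ is non-decreasing in the weight of $y$ at each location. Hence $\E N\le(K/\eps)^{1+\mu}$ for all small $\la$. Take expectations in \eqref{eq:N} on the event under consideration, let $\la\to0$, and then let $n\to\infty$.
\end{proof}

It remains to prove the three estimates on paths.

\begin{proof}[Proof of Lemma \ref{lem:paths}]
Let $\mathcal Tf(w)=\int_1^{W_1}\chi(w,w')f(w')\dd w'/w'$ and $Q=W_1^{(1-\sigma)/2}=\la^{\sigma-1-o(1)}$. From \eqref{eq:chi},
\[
\mathcal T(w^\sigma)\le C(w+Lw^\sigma),\qquad\mathcal T(w)\le C(Lw+Q^2w^\sigma).
\]
So $f(w)=w^\sigma+w/Q$ satisfies $\mathcal Tf\le CQf$ and $f\le2W_1^\sigma Q$ on $[1,W_1]$. A vertex of weight $w\le W_1$ has on average at most $CQf(w)$ neighbours, and $\lesssim W^{-\sigma}f(w)$ heavy neighbours. Mecke's equation gives the first two bounds.

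For the last bound, paths with more than $L$ edges contribute $O(\la^\infty)$. A shorter one has an edge of length at least $e^{L^{3/2}}/(2L)$. Bounding $\bar p_\mu$ with the exponent $\delta\wedge(1+\mu/2)$ in place of $\delta$ shows that a vertex of weight at most $W_1$ has on average at most $e^{-cL^{3/2}}$ such edges. The pieces before and after that edge each contribute a factor of at most $\la^{-3}$.
\end{proof}

For the other two lemmas let $P_w(z)=1\wedge(w/|z|^d)^\delta$, $z\in\R^d$. We have $\int P_w=Cw$, and in a convolution evaluated at $z$ one of the two arguments has length at least $|z|/2$. It follows that
\begin{equation}\label{eq:conv}
P_w*P_{w'}\le Cw'P_w\qquad\text{for }w\ge w'.
\end{equation}
Consequently, for $w_x\ge w_y$,
\begin{equation}\label{eq:two}
\int_{w_z<w_y}\bar p_\nu(x,z)\,\bar p_\nu(z,y)\dd z\le Cw_y\int_1^{w_y}P_{w_xv^\nu}(x-y)\,v^{\nu-\mu-2}\dd v .
\end{equation}
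In $\G^\infty$, where $\nu=\mu$, the lower limit $1$ is replaced by $0$.

\begin{proof}[Proof of Lemma \ref{lem:fine}]
We use the contraction of paths from \cite{GLM}. We may assume $p=\bar p_\nu$. Call a pair $u,v$ \emph{far} if $\bar p_\nu(u,v)<1$. Since $\delta\nu>1$, the right side of \eqref{eq:two} is at most $C(w_xw_y^\nu/|x-y|^d)^\delta$, both in $\G$ and in $\G^\infty$. For a far pair this is $C\bar p_\nu(x,y)$.

(a) We may assume that $x,y$ are far. On a shortest path of the required kind, all non-consecutive pairs are far. Bound the expected number of paths with this property by integrating out the interior vertices in increasing order of weight. Each time, the two neighbours of the vertex have larger weight and are far, and the shortened sequence keeps the property. This proves (a), and the proof also applies to $\G^\infty$.

(b) By (a) and \eqref{eq:chi}, the paths in question have only finitely many endpoints. It remains to show that any two vertices $x,y$ are joined by finitely many paths with at most $k$ edges.

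Among the paths from $x$ to $y$ with between $2$ and $k$ edges and interior weights at most $s'$, take a shortest one. All its non-consecutive pairs are far, except possibly $\{x,y\}$. Integrating out all but one of the interior vertices shows that such a path exists with probability at most
\[
C_k\int_{w_z\le s'}\bar p_\mu(x,z)\,\bar p_\mu(z,y)\dd z .
\]
This tends to zero with $s'$. So almost surely there is $s'\in(0,w_x)$ such that every path from $x$ to $y$ with between $2$ and $k$ edges has an interior vertex of weight above $s'$. There are finitely many possibilities for the first such vertex, and it cuts the path into two shorter ones. Induction on $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Z}]
Note that $\mu<1$. By Lemma \ref{lem:paths} we may discard the paths which leave $\mathcal B$ or have more than $k$ edges, for a large constant $k$. The factor $2^{|\pi|}$ is then immaterial, and we give each path the \emph{value} $\la^{|\pi|}$.

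Let $\zeta>0$ be small. Outside an event of probability $\lesssim\la^\zeta$, the event $\mathcal E$ occurs and every heavy $y\ne o$ satisfies $|y|^d\ge\la^\zeta W^\mu w_y$. Take a remaining path from $o$ to $y$, and let $\{u,v\}$ with $w_u<w_v$ be its longest edge. Then $u$ is light, and
\begin{equation}\label{eq:long}
|u-v|\ge|y|/k,\qquad|u-v|^d\ge\la^{2\zeta}W^\mu(W\vee w_v).
\end{equation}
The integral of $\bar p_\nu$ over the displacements satisfying the second inequality is at most
\begin{equation}\label{eq:longint}
C\la^{-2\zeta\delta}W^{\mu-b}\,w_u^{\delta\nu}\,\psi(w_v),\qquad\text{where }\psi(w)=w\,(1\wedge w/W)^{\delta-1}.
\end{equation}
Deleting this edge leaves two \emph{branches}. One leads from an endpoint $x\in\{o,y\}$ to $u$. The other, which may be trivial, leads from the remaining endpoint $x'$ to $v$.

\emph{First moments.} Consider the non-trivial branches from a heavy vertex $x$ with a prescribed pattern of steps going up or down in weight. Suppose that $i$ pairs of consecutive steps have the same direction. The expected total value of those ending at weight $w$ has a density with respect to $\mathrm dw/w$ which is
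\[
\lesssim\la^{1+i}\,w_x/w\quad\text{if the last step is down},\qquad\lesssim\la^{2+i}\,w_x\,w^{-\mu}\quad\text{if it is up}.
\]
This follows from \eqref{eq:chi} by induction. Indeed, on light weights a step down maps the densities $w^{-1}$ and $w^{-\mu}$ to $\lesssim w^{-1}$ and $\lesssim\la^{-2}w^{-1}$, and a step up maps both to $\lesssim w^{-\mu}$.

Call a branch a \emph{zigzag} if $i=0$ and its last step is up. All other patterns have density $\lesssim\la w_x/w$. Since $\delta\nu\le1$, integrating $w_u^{\delta\nu}$ over the first branch gives $\lesssim\la w_x$ for these patterns. For zigzags it gives $\lesssim\la^2w_xW^{(1-\theta)\vee0}$, which is also $\lesssim\la w_x$ if $\theta\ge\frac12$. Integrating $\psi(w_v)\le w_v$ over the second branch gives $\lesssim w_{x'}$. So all these paths have expected total value
\[
\lesssim\la^{2-2\zeta\delta}W^{\mu-b}\,w_o\int_{W_0}^\infty w\,m(\mathrm dw)\lesssim\la^{2b-2\zeta\delta}.
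\]
By Markov's inequality they are dealt with if $\zeta$ is small.

\emph{A fractional moment.} It remains to treat $\theta<\frac12$ and paths whose first branch is a zigzag. Here the first moment is dominated by edges which are typically absent. We have $\theta\ge1-b(1-1/\delta)\ge1/\delta$, and so $\delta>2$.

Let $f(x,u)$ be the total value of the zigzags from $x$ to $u$. For $b\le1$, the right side of \eqref{eq:two} with $\nu=\mu$ is $\lesssim w_yP_{w_x}(x-y)$ if $y$ is light. Apply this to each pair of a down step and an up step, and use \eqref{eq:conv} and $\la^2\int_1^{W_0}w^2\,m(\mathrm dw)\le C$. By induction,
\[
\E f(x,u)\lesssim\la^2w_uP_{w_x}(x-u).
\]
Since $\delta\theta\ge1$ and $\theta+\delta\nu=1+\mu$, for heavy $x$ in $\mathcal B$ we obtain
\begin{equation}\label{eq:frac}
\int_{u\text{ light, in }\mathcal B}\big(\E f(x,u)\big)^\theta w_u^{\delta\nu}\dd u\lesssim\la^{2\theta}w_x .
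\end{equation}

On $\mathcal E$, the second branches ending in a given light $v$ have total value at most $2\la L^2\omega(v)\le1$, by \eqref{eq:omega}. For heavy $v$ the second branch is trivial. So the remaining paths have total value at most
\[
Z'=\la\sum_{x,u,v}\1\{u\sim v\}\,f^v(x,u),
\]
where $f^v$ omits the zigzags through $v$. The sum runs over light $u$ in $\mathcal B$ and two kinds of pairs $(x,v)$.
\begin{itemize}
\item $x=o$, and $v$ satisfies the second inequality of \eqref{eq:long}.
\item $x=y$ is a heavy vertex in $\mathcal B$ with $\varrho:=|y|^d/W^{1+\mu}\ge\la^{2\zeta}$, the vertex $v$ is light or equals $o$, and $|u-v|\ge|y|/k$.
\end{itemize}
In both cases $w_v>w_u$. By subadditivity of $t\mapsto t^\theta$, Mecke's equation and Jensen's inequality, $\E Z'^{\,\theta}$ is at most $\la^\theta$ times the integral of $\bar p_\nu(u,v)(\E f(x,u))^\theta$ over these triples.

For the first kind, \eqref{eq:longint} and $\int\psi\dd m\le CW^{-\mu}$ show that the integral over $v$ is $\lesssim\la^{-2\zeta\delta}W^{-b}w_u^{\delta\nu}$. For the second kind, $v=o$ contributes $\lesssim\varrho^{-\delta}W^{-b}w_u^{\delta\nu}$ and the light $v$ contribute $\lesssim\varrho^{1-\delta}W^{-b}w_u^{\delta\nu}$. Since $\delta>2$, the integral of $w_y(\varrho^{-\delta}+\varrho^{1-\delta})$ over $y$ is $\lesssim\la^{-2\zeta\delta}W$. With \eqref{eq:frac} we obtain
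\[
\E Z'^{\,\theta}\lesssim\la^{3\theta-2\zeta\delta}W^{1-b}\lesssim\la^{\theta\ell-2\zeta\delta}.
\]
Markov's inequality completes the proof if $2\zeta\delta<\theta\eta$.
\end{proof}

\section{Extinction time on finite networks of stars}\label{sec:finite}
In this section we show that the decimation computes the exponent of the extinction time. From Section \ref{sec:main} we use only Lemmas \ref{lem:star} and \ref{lem:starup}, which concern deterministic graphs.

\begin{theorem}\label{thm:finite}
Let $F$ be a generic finite graph with root $o$ and strengths $a_v>0$. Attach $(a_v+o(1))\la^{-2}L$ new leaves to each $v\in F$. Then the extinction time $\tau_F$ of the process started from $o$ satisfies $\log\tau_F/\log(1/\la)\to r_F$ in probability.
\end{theorem}

\begin{cor}\label{cor:R}
All but countably many $a$ are generic for $\G^\infty$. A generic $a<A$ satisfies $R(a)<\ell$. A generic $a>A$ satisfies $R(a)>\ell$ or $R(a)=\infty$.
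\end{cor}
\begin{proof}
Fix $F$ and give its vertices the strengths $aw_v$. There are finitely many possible sequences of steps, and each occurs for an interval of values of $a$. On such an interval all finite barriers are non-increasing affine functions of $a$, and the strength of the root's cluster is affine with slope at least $w_o=1$. So $F$ is generic for all but finitely many $a$.

By Theorem \ref{thm:finite} and the monotonicity of the contact process in the graph, $r_F$ is non-decreasing along generic values of $a$. Because of the bound on the slope, so is $r_F-a$, and therefore so is $R(a)-a$. The claims follow from the definition of $A$.
\end{proof}

We prove the two bounds of Theorem \ref{thm:finite} in the stronger forms used in Section \ref{sec:main}.

\begin{prop}\label{prop:declow}
In the setting of Theorem \ref{thm:finite}, for every $s<r_F$ the star of $o$ is w.h.p.\ lit at $\la^{-s}$ or more integer times.
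\end{prop}
\begin{proof}
We observe the process at integer times, and call a cluster lit if one of its stars is. A \emph{run} of a cluster is a maximal sequence of times at which it is lit, with gaps of at most $T_0$. We show that the following statements hold whenever the decimation is at level $s$. They are meant for every $\eta>0$ and every current cluster $C$, uniformly over initial configurations in which $C$ is lit.
\begin{enumerate}[(A)]
\item Each $x\in C$ is w.h.p.\ lit at $\la^{-s+\eta}$ or more times before $\la^{-s-\eta}$.
\item Each other cluster $C'$ is lit before time $\la^{-s-\eta}$ with probability at least $\la^{h(C,C')-s+\eta}$.
\item W.h.p.\ the initial run of $C$ lasts for time at least $\la^{-r(C)+\eta}$.
\end{enumerate}
For the initial clusters these hold with $s=0$, by Lemma \ref{lem:star}. The proposition follows from (A) at level $r_F$ and Lemma \ref{lem:star}(a).

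\emph{Raising the level.} Let $s'>s$ be at most all current strengths and barriers. By (C), w.h.p.\ there is room before time $\la^{-s'+\eta}$ for $n=\lfloor\la^{s-s'+3\eta}\rfloor$ successive trials. Each trial starts when $C$ is lit and takes time $\la^{-s-\eta}$. Applying (A) to each trial gives (A) at level $s'$.

Suppose that each trial has conditional success probability at least $q$, and let $P$ be the probability of at least one success. Summing over the first successful trial gives $P\ge nq(\frac12-P)$, so $P\ge\frac14(1\wedge nq)$. This gives (B) at level $s'$.

\emph{Removal of $D$ at level $s$.} Applying (B) from $C$ to $D$ and then from $D$ to $C'$ gives (B) with the new barrier.

\emph{Merger of $C_1$ and $C_2$ at level $s$.} Here $s<r(C_1)\wedge r(C_2)$. If $C_1$ is lit, then by (C) there is room for $\la^{-2\eta}$ trials of (B), each with success probability at least $\la^\eta$. So $C_2$ is w.h.p.\ lit before time $\la^{-s-4\eta}$, and vice versa. This gives (A) and (B) for $C=C_1\cup C_2$. It remains to prove (C).

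Let $D$ range over $C$ and the clusters from which it was built. Let $s_D$ be the level at which $D$ was formed, with $s_D=0$ for single vertices. For small $\eta$ put $T_D=\la^{-s_D-|D|\eta}$, and call a run of $D$ \emph{long} if it lasts for time at least $T_D$. The initial run of $C$ is long w.h.p., by (C) for $C_1$ and $C_2$.

Let $D$ be formed from $D_1$ and $D_2$, and let $i\in\{1,2\}$. Suppose that $D$ is lit. By (A) for $D$ and (C) for $D_i$, with probability at least $\frac12$ the cluster $D_i$ becomes lit and stays in a run for time $T_{D_i}$, all within time $\la^{\eta/2}T_D$. Repeat this trial. Outside an event of probability $O(\la^\infty)$, every interval of length $T_D$ in $[0,\la^{-r(C)}]$ which is covered by a run of $D$ then meets long runs of both $D_1$ and $D_2$. In particular, if a long run of $D$ ends at time $n\le\la^{-r(C)}$, then long runs of $D_1$ and $D_2$ end in $[n-T_D,n]$.

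Suppose that a long run of $C$ ends before time $T\in[1,\la^{-r(C)}]$. By induction there are times $n_x\le T$, $x\in C$, at which runs of the single stars end, such that for every $D$ the times $n_x$, $x\in D$, lie within $2T_D$ of each other. There are at most $(T+1)\prod_{|D|\ge2}5T_D$ such families of times.

If a run of the star $x$ ends at $n_x$, then the process restricted to that star and restarted at $n_x$ fails in the sense of Lemma \ref{lem:star}(b). Given the past up to $n_x$ and the graphical representation on all other stars, this has probability at most $\la^{a_x-o(1)}$. Conditioning successively, starting with the largest $n_x$, shows that a given family occurs with probability at most $\prod_x\la^{a_x-o(1)}$.

Since $r(C)=\sum_{x\in C}a_x-\sum_Ds_D$, a long run of $C$ ends before $T$ with probability at most $T\la^{r(C)-|C|^2\eta-o(1)}+O(\la^\infty)$. As $\eta$ is arbitrary, (C) follows.
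\end{proof}

\begin{prop}\label{prop:decup}
Let $F$ be generic and $r_F<K$. Consider a stage of its decimation at which the clusters are the single vertices of a set $B\ni o$, with barriers $h$. For each $\la$, let $B$ and a finite set $U$ be disjoint vertex sets in some graph. Suppose that, for some $u>0$ smaller than all current strengths and barriers,
\[
q_{\la^{-u}}(U\cup\{x\})\ge\la^{a_x-u+o(1)},\qquad J_U(x,y)\le\la^{(h(x,y)\wedge K)-o(1)}\qquad\text{for distinct }x,y\in B .
\]
The first bound is also assumed if $B=\{o\}$. Then the process from $o$ restricted to $U\cup B$ w.h.p.\ dies by time $\la^{-K}$.
\end{prop}
\begin{proof}
We continue the decimation and add each removed cluster to $U$. We show that at every level $s\le r_F$, for all current clusters $C\ne C'$,
\[
J_U(C,C')\le\la^{(h(C,C')\wedge K)-o(1)},
\]
and that for every $\eta>0$ there is $u'<s$ such that, for all current clusters $C$ and small $\la$,
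\begin{equation}\label{eq:inv}
q_{\la^{-u'}}(U\cup C)\ge\la^{r(C)-s+\eta}.
\end{equation}
By \eqref{eq:q}, the bound \eqref{eq:inv} holds at the first level and persists when the level is raised.

Let $T=\la^{-u'}$. All barriers are at least $s>u'$, so $TJ_U(C,C')\to0$. Lemma \ref{lem:tools}(a) therefore gives
\[
q_T(U\cup C\cup C')\ge\tfrac12\la^{r(C)+r(C')-2s+2\eta}.
\]
If $C$ and $C'$ merge, this is \eqref{eq:inv} for their union, and the bound on $J_U$ is inherited. If $C'=D$ is removed, then $r(D)=s$ and this is \eqref{eq:inv} for $C$ with the enlarged set $U\cup D$. In that case \eqref{eq:q} and \eqref{eq:inv} also give $\tau(U\cup D)\le\la^{-s-o(1)}$. By Lemma \ref{lem:tools}(b), for any two remaining clusters,
\[
J_{U\cup D}(C,C')\le J_U(C,C')+J_U(C,D)\,\la^{-s-o(1)}\,J_U(D,C').
\]
This is the required bound with the new barrier.

When the cluster $C$ of the root is about to be removed, $\tau(U\cup C)\le\la^{-r_F-o(1)}$. By genericity there is $s'\in(r_F,K)$ below all barriers of $C$. W.h.p.\ the process restricted to $U\cup C$ dies by time $\la^{-s'}$, and no passage from $C$ to another cluster starts before then.
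\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The lower bound follows from Proposition \ref{prop:declow}. For the upper bound, let $U$ be the set of all leaves and $B=F$. Then $J_U(x,y)=\la\1\{x\sim y\}$. Lemma \ref{lem:starup} with $\omega\equiv1$ and \eqref{eq:q} give the other hypothesis of Proposition \ref{prop:decup}, which we apply with any $K>r_F$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHSV} A.~Barnier, P.~Hoscheit, M.~Salvi and E.~Vergu. The contact process on scale-free percolation. arXiv:2505.10582.
\bibitem{BBCS} N.~Berger, C.~Borgs, J.~T.~Chayes and A.~Saberi. On the spread of viruses on the internet. \emph{Proc.\ 16th ACM--SIAM Symposium on Discrete Algorithms}, 2005.
\bibitem{CD} S.~Chatterjee and R.~Durrett. Contact processes on random graphs with power law degree distributions have critical value 0. \emph{Ann.\ Probab.} 37 (2009).
\bibitem{CL} M.~Chebunin and G.~Last. On the uniqueness of the infinite cluster and the cluster density in the Poisson driven random connection model. arXiv:2403.17762.
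\bibitem{Dur} R.~Durrett. Ten lectures on particle systems. \emph{Lecture Notes in Math.} 1608, Springer, 1995.
\bibitem{FHV} J.~Fernley, C.~Hirsch and D.~Valesin. The contact process on a bipartite spatial network. arXiv:2604.00630.
\bibitem{GG} P.~Gracar and A.~Grauer. The contact process on scale-free geometric random graphs. \emph{Stochastic Process.\ Appl.} 173 (2024), 104360.
\bibitem{GGLM} P.~Gracar, A.~Grauer, L.~L\"uchtrath and P.~M\"orters. The age-dependent random connection model. \emph{Queueing Syst.} 93 (2019).
\bibitem{GGM} P.~Gracar, A.~Grauer and P.~M\"orters. Chemical distance in geometric random graphs with long edges and scale-free degree distribution. \emph{Comm.\ Math.\ Phys.} 395 (2022).
\bibitem{GLM} P.~Gracar, L.~L\"uchtrath and P.~M\"orters. Percolation phase transition in weight-dependent random connection models. \emph{Adv.\ in Appl.\ Probab.} 53 (2021).
\bibitem{HIV} J.~Hooyberghs, F.~Igl\'oi and C.~Vanderzande. Strong disorder fixed point in absorbing state phase transitions. \emph{Phys.\ Rev.\ Lett.} 90 (2003).
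\bibitem{HD} X.~Huang and R.~Durrett. The contact process on periodic trees. \emph{Electron.\ Commun.\ Probab.} 25 (2020).
\bibitem{JM} E.~Jacob and P.~M\"orters. Robustness of scale-free spatial networks. \emph{Ann.\ Probab.} 45 (2017).
\bibitem{JLM} B.~Jahnel, L.~L\"uchtrath and C.~M\"onch. Vanishing bond-percolation threshold implies vanishing contact-process threshold. arXiv:2611.27354.
\bibitem{Lig} T.~M.~Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.
\bibitem{LMSV} A.~Linker, D.~Mitsche, B.~Schapira and D.~Valesin. The contact process on random hyperbolic graphs: metastability and critical exponents. \emph{Ann.\ Probab.} 49 (2021).
\bibitem{MDH} S.-K.~Ma, C.~Dasgupta and C.-K.~Hu. Random antiferromagnetic chain. \emph{Phys.\ Rev.\ Lett.} 43 (1979).
\bibitem{MS} L.~M\'enard and A.~Singh. Percolation by cumulative merging and phase transition for the contact process on random graphs. \emph{Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.} 49 (2016).
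\bibitem{MVY} T.~Mountford, D.~Valesin and Q.~Yao. Metastable densities for the contact process on power law random graphs. \emph{Electron.\ J.\ Probab.} 18 (2013).
\end{thebibliography}
\end{document}
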